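\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\di}{{\rm d}}
\newcommand{\W}[1]{{:\!#1\!:}}
\newcommand{\maj}{w_{\rm maj}}
\newcommand{\mjz}{{\bf w}_{\rm maj}}
\newcommand{\wir}{w_{\scriptscriptstyle IR}}
\newcommand{\wuv}{w_{\scriptscriptstyle UV}}
\newcommand{\bPsi}{{\boldsymbol\Psi}}

\begin{document}

\begin{center}
{\Large\bf A DIRECT PROOF OF THE CONVERGENCE CRITERION\\[4pt]
FOR WICK POWER SERIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Abstract}
\end{center}

We give a short proof of the Smirnov--Soloviev criterion for the convergence
of a series in Wick powers of a free field, with a possibly indefinite metric,
on a generalized Gelfand--Shilov space. The norm of each term is estimated
directly. Only the square roots of the indicator functions enter this
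estimate, so it suffices to know separately how fast a test function and its
Fourier transform decrease. No extension of functionals and no duality theory
for the test function spaces is needed. Under the original hypotheses, the
vector series turn out to converge absolutely and at a geometric rate.

\section{Introduction}

This paper concerns the test functions on which a series
\begin{equation}
\sum_{k=0}^\infty d_k\,\W{\phi^k}(x)
\label{series}
\end{equation}
in the Wick powers of a free field $\phi$ defines an operator. For a massive
field with a positive metric, the question was studied by Jaffe \cite{Jaffe}
and Rieckers \cite{Rieckers}. Without positivity, convergence refers to an
auxiliary Hilbert scalar product, and particular models were treated by
Pierotti \cite{Pierotti} and by Moschella and Strocchi \cite{MS}. A general
answer is the main theorem of Smirnov and Soloviev \cite[Theorem~3]{SS}. It
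determines suitable Gelfand--Shilov spaces $S^b_a$ from the coefficients $d_k$
and from the infrared and ultraviolet growth of the Hilbert majorant of the
two-point function.

The proof in \cite{SS}, which is also outlined in \cite{SSreview}, expands the
squared norm of the sum in a multi-index series of distributions. This series
is first summed on analytic test functions. The sum is then extended to
$S^b_a$ by a lemma on convolutions of its Fourier transform, and convergence
on $S^b_a$ is recovered using density, reflexivity, and the Montel property.
The same authors later gave a much shorter argument for a positive metric and
entire test functions \cite[Theorem~1]{SSnonlocal}, where the plane of
integration can simply be shifted in each term.

We show that a termwise estimate also works in the general case. A count of
pairings bounds the \emph{squared} norm of a term, at complex points, in terms
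of the indicator functions $a$ and $b$. The norm itself therefore costs only
$\sqrt{ab}$. On the other hand, a test function is a superposition of analytic
functions each of which has two immediate bounds, one of the form $1/a$ and
the other of the form $1/b$. Their geometric mean $1/\sqrt{ab}$ is just what is
required. Thus the two kinds of decrease never have to be controlled at full
strength simultaneously.

Several ingredients are borrowed. From \cite{SS} we take the use of the
analytic majorant along a fixed imaginary ray, the bound on the two-point
function by its majorant, and the adjoint argument for graph limits. A
continuous partition of unity in momentum space also occurs there, in the
proof of the extension lemma. Analytic vector-valued functions are a
traditional tool of field theory \cite{Jost}. Describing test functions by
separate bounds on $f$ and $\hat f$ is an idea of Chung, Chung, and Kim
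\cite{CCK}, and combining two such bounds by a geometric mean is familiar in
time-frequency analysis (cf.\ \cite{GZ}). None of the results of these works
is assumed. From field theory we use only the existence of Wick monomials and
the Wick theorem for their finite products.

Section 2 fixes the setting and reduces the problem to the convergence of
vector series. Section 3 contains the one analytic estimate that we need. The
criterion is stated and proved in Sec.~4, and Sec.~5 adds some comments.

\section{Wick monomials and graph limits}

We work in the setting of \cite{SS} (see also \cite{MorchioStrocchi}). The
state space ${\cal H}$ is a Hilbert space with scalar product $(\cdot,\cdot)$
and indefinite metric $\langle\Phi,\Psi\rangle=(\Phi,\theta\Psi)$, where
$\theta$ is a Hermitian involution and hence unitary. The neutral scalar free
field $\phi$ is defined on the Schwartz space $S=S(\R^{\tt d})$, and $\Psi_0$
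is the vacuum. The vectors $\W{\phi(f_1)\ldots\phi(f_m)}\Psi_0$, $m\ge0$, span
a dense subspace $D_0$. The Fock relation
\begin{equation}
\bigl(\W{\phi(f_1)\ldots\phi(f_m)}\Psi_0,\,
\W{\phi(g_1)\ldots\phi(g_n)}\Psi_0\bigr)
=\delta_{mn}\sum_\pi\prod_j
\bigl(\phi(f_j)\Psi_0,\,\phi(g_{\pi(j)})\Psi_0\bigr),
\label{fock}
\end{equation}
with $\pi$ running over permutations, holds for $(\cdot,\cdot)$ and likewise
for $\langle\cdot,\cdot\rangle$. The forms
$\langle\phi(f)\Psi_0,\phi(g)\Psi_0\rangle$ and
$(\phi(f)\Psi_0,\phi(g)\Psi_0)$ have tempered kernels $w(x-x')$ and
$\maj(x,x')$. With the convention $\hat f(p)=\int e^{ipx}f(x)\,\di x$, the
Fourier transforms of both kernels are supported in
$\bar\V_+\times\bar\V_-$, where $\V_\pm$ are the open light cones.

The Wick monomials are tempered operator-valued distributions. Their invariant
domain is spanned by $\Psi_0$ and the vectors
\begin{equation}
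\Psi_K(f_1,\ldots,f_n)=
\W{\phi^{k_1}}(f_1)\ldots\W{\phi^{k_n}}(f_n)\Psi_0,
\qquad K=(k_1,\ldots,k_n),
\label{vectors}
\end{equation}
and on this domain $\W{\phi^k}(\bar f)$ is adjoint to $\W{\phi^k}(f)$ with
respect to $\langle\cdot,\cdot\rangle$. For a subspace $E\subset S$, let $D^E$
be the span of $\Psi_0$ and the vectors (\ref{vectors}) with $f_j\in E$.

Let $\varphi_N(f)=\sum_{k\le N}d'_k\,\W{\phi^k}(f)$ be the partial sums of a
Wick series, taken with the domain $D^E$. Consider all pairs
$\{\lim\Psi_N,\,\lim\varphi_N(f)\Psi_N\}$, where $\Psi_N\in D^E$ and both
limits exist in norm. If these pairs form the graph of an operator
$\varphi(f)$, then this operator is the \emph{strong graph limit} of the
partial sums \cite{RS}. The series is \emph{subordinate} to (\ref{series}) if
$|d'_k|\le C|d_k|$ for some $C$ and all $k$. We call it \emph{admissible} if it
is subordinate to (\ref{series}) or consists of a single monomial.

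\medskip
{\bf Lemma 1.} {\it Let $E$ be a dense subspace of $S$ closed under complex
conjugation. Suppose that the series
\begin{equation}
\Psi=\sum_K d^{(1)}_{k_1}\ldots d^{(n)}_{k_n}\,\Psi_K(f_1,\ldots,f_n)
\label{sums}
\end{equation}
converges absolutely in ${\cal H}$ for all $n$, all $f_j\in E$, and all
admissible coefficients $d^{(j)}_k$. Then every admissible series has a strong
graph limit $\varphi(f)$ for $f\in E$. The span $D$ of $\Psi_0$ and the vectors
$(\ref{sums})$ is a common dense invariant domain, and $\varphi(f)$ acts on
$(\ref{sums})$ term by term.}

\medskip
{\bf Proof.} The space $D^E$ contains the vectors
$\W{\phi(f_1)\ldots\phi(f_m)}\Psi_0$ with $f_j\in E$. By (\ref{fock}), such
vectors depend continuously on $f_j\in S$, so $D^E$ is dense. Since monomials
are admissible, $D\supset D^E$.

The limit pairs form a linear space, so they form a graph if $\Psi_N\to0$ and
$\varphi_N(f)\Psi_N\to\Phi$ imply $\Phi=0$. For $\Omega\in D^E$, the vectors
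$\Omega_N=\sum_{k\le N}\bar d'_k\,\W{\phi^k}(\bar f)\Omega$ converge by
hypothesis. Hence
$\langle\Omega,\Phi\rangle=\lim\langle\Omega_N,\Psi_N\rangle=0$, which gives
$\Phi=0$.

Now let $\Psi_N\in D^E$ be the part of (\ref{sums}) in which all $k_j\le N$.
Then $\Psi_N\to\Psi$, and $\varphi_N(f)\Psi_N$ tends to a sum of the form
(\ref{sums}) with $n+1$ factors. That sum is therefore $\varphi(f)\Psi$. The
same applies to $\Psi_0$, and Lemma~1 follows.

\medskip
We shall use the Wick theorem at complex points. Fix a smooth function $\rho$
with bounded derivatives that equals $1$ near $\bar\V_+$ and vanishes at
distances greater than $1$ from it. For ${\rm Im}\,\zeta\in\V_+$, define
$g_\zeta\in S$ by $\hat g_\zeta(p)=\rho(p)e^{ip\zeta}$. By the definition of
the Laplace transform, the analytic functions with boundary values $w$ and
$\maj$ are given by
\begin{equation}
{\bf w}(\bar\zeta-\zeta')=
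\langle\phi(g_\zeta)\Psi_0,\phi(g_{\zeta'})\Psi_0\rangle,\qquad
\mjz(\bar\zeta,\zeta')=(\phi(g_\zeta)\Psi_0,\phi(g_{\zeta'})\Psi_0).
\label{laplace}
\end{equation}
Take $|K|=k_1+\ldots+k_n$ points divided into groups of sizes
$k_1,\ldots,k_n$. Let $P$ run over the partial pairings of these points in
which no pair lies within one group, and put
\begin{equation}
\bPsi_K(z)=\sum_P\;\prod_{\rm pairs}{\bf w}(z_j-z_m)\;
\W{\prod_{\rm unpaired}\phi(g_{z_j})}\,\Psi_0.
\label{wick}
\end{equation}
Here a pair joining groups $j<m$ contributes ${\bf w}(z_j-z_m)$, and an
unpaired point of group $j$ contributes $\phi(g_{z_j})$. The function
(\ref{wick}) of $z=x+iy$ is holomorphic in the tube over the convex cone
$$
V_n=\{y\in\R^{n{\tt d}}:\ y_1\in\V_+,\ \ y_{j+1}-y_j\in\V_+\ \ (1\le j<n)\}.
$$
Like the Schwartz seminorms of $g_\zeta$, it is polynomially bounded in the
real part of its argument, locally uniformly in the imaginary part. The Wick
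theorem says that for $\Omega\in D_0$,
\begin{equation}
\langle\Omega,\Psi_K(f_1,\ldots,f_n)\rangle=v(f_1\otimes\ldots\otimes f_n),
\label{bv}
\end{equation}
where $v\in S'(\R^{n{\tt d}})$ is the boundary value of
$\langle\Omega,\bPsi_K(z)\rangle$. Indeed, after expansion by the Fock
relation, (\ref{bv}) is the usual formula for a vacuum expectation value of
normal products as a sum of products of two-point functions (see
\cite{Jaffe}), the products being understood as boundary values.

\section{An estimate for boundary values of analytic functions}

The space $S^b_a$ \cite{GS} is the inductive limit, over $A,B>0$, of the Banach
spaces of smooth functions defined by the bounds
\begin{equation}
|\partial^\kappa f(x)|\le C\,B^{|\kappa|}b_{|\kappa|}/a(|x|/A).
\label{space}
\end{equation}
Its indicator functions are $a(r)=\sup_kr^k/a_k$ and $b(s)=\sup_ks^k/b_k$, and
the norm of a vector is Euclidean. The space $S^1_a$ consists of the functions
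that are holomorphic in some strip $|y|<1/B$ and satisfy
$|f(x+iy)|\le C/a(|x|/A)$ there. As in \cite{SS}, each indicator function is
nondecreasing, is at least $1$, and satisfies an inequality
$r\,a(r)\le Ca(\lambda r)$. The first two properties give
\begin{equation}
a((r+r')/2)\le a(r)\,a(r').
\label{sub}
\end{equation}
Iterating the third, we find for any $\epsilon>0$ and $N$ an $\epsilon'>0$ and
a constant $C$ such that
\begin{equation}
(1+r)^N a(\epsilon'r)\le C\,a(\epsilon r).
\label{poly}
\end{equation}
The same holds for $b$.

We measure test functions only by the norms
\begin{equation}
\|f\|_\epsilon=\max\Bigl\{\sup_x\,a(\epsilon|x|)\,|f(x)|,\ \
\sup_p\,b(\epsilon|p|)\,|\hat f(p)|\Bigr\},
\label{norm}
\end{equation}
which are nondecreasing in $\epsilon$. Integration by parts in (\ref{space})
gives $|p_i|^k|\hat f(p)|\le C_ACB^kb_k$ for each coordinate $p_i$ and each
$k$. Hence $\|\cdot\|_\epsilon$ is a continuous norm on the Banach space
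(\ref{space}) when $\epsilon\le\min\{1/A,\,1/(B\sqrt{\tt d})\}$. Since
$|x|\le\sqrt n\max_j|x_j|$, we also have
\begin{equation}
\|f_1\otimes\ldots\otimes f_n\|_{\epsilon/\sqrt n}\le
\|f_1\|_\epsilon\ldots\|f_n\|_\epsilon.
\label{tensor}
\end{equation}

Suppose that $S^1_a(\R^{\tt d})$ is nontrivial. Taking tensor powers, we see
that so is $S^1_a(\R^{n{\tt d}})$. By (\ref{sub}), these spaces are translation
invariant, so each contains a function $\chi$ with $\chi(0)\ne0$. They are also
dense in $S$: if $u\in S'$ annihilates all the functions
$\chi(x-\xi)e^{ipx}$, then $\chi(\cdot-\xi)u=0$ for every $\xi$, and so $u=0$.

\medskip
{\bf Lemma 2.} {\it Let $S^1_a(\R^\nu)$ be nontrivial, and let $\eta\ne0$
belong to an open convex cone $V\subset\R^\nu$. Let $R$ and $U$ be monotonic
functions with values in $[1,\infty)$ such that
\begin{equation}
R(r)\le C_\epsilon\,a(\epsilon r),\qquad
\inf_{t>0}e^{st}U(t)\le C_\epsilon\,b(\epsilon s)\qquad(r,s\ge0)
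\label{RU}
\end{equation}
for every $\epsilon>0$. Let $v\in S'$ be the boundary value of a function
${\bf v}$ that is holomorphic in $\R^\nu+iV$ and polynomially bounded in $x$,
locally uniformly in $y$. If
\begin{equation}
|{\bf v}(x+it\eta)|^2\le R(|x|)\,U(t)\qquad(0<t\le1),
\label{square}
\end{equation}
then $|v(f)|\le C'_\epsilon\|f\|_\epsilon$ for all $f\in S$ and $\epsilon>0$,
where $C'_\epsilon$ depends on neither ${\bf v}$ nor $f$.}

\medskip
{\bf Proof.} We may assume that $b(s)\le e^s$. Indeed, replacing $b(s)$ by
$\min\{b(s),e^s\}$ does not increase the norms (\ref{norm}) and preserves
(\ref{sub}) and (\ref{poly}). It also preserves (\ref{RU}), because the infimum
there is at most $U(\epsilon)e^{\epsilon s}$. All constants below are
independent of ${\bf v}$ and $f$.

Choose $\chi\in S^1_a$ with $\int\hat\chi(q)\,\di q=(2\pi)^\nu\chi(0)=1$. For a
sufficiently small $\delta>0$,
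\begin{equation}
\int a(\delta|x|)\,|\chi(x+iy)|\,\di x\le C\quad(|y|\le3\delta),
\qquad|\hat\chi(q)|\le Ce^{-3\delta|q|}.
\label{window}
\end{equation}
The first bound follows from (\ref{poly}), and the second follows from the
first by shifting the plane of integration. It suffices to consider
$\epsilon\le\delta$ and $\|f\|_\epsilon<\infty$. For $p\in\R^\nu$, define a
function holomorphic in the strip $|y|<2\delta$ by
\begin{equation}
f_p(z)=\int\chi(z-\xi)\,e^{-ip(z-\xi)}f(\xi)\,\di\xi
=\frac1{(2\pi)^\nu}\int e^{-iqz}\,\hat\chi(q-p)\,\hat f(q)\,\di q.
\label{pieces}
\end{equation}
The product $\hat\chi(q-p)\hat f(q)$ is a Schwartz function of $(q,p)$ whose
integral over $p$ is $\hat f(q)$. Therefore
\begin{equation}
v(f)=\int v(f_p)\,\di p.
\label{decomp}
\end{equation}

Let $|y|\le\delta$. In the first integral in (\ref{pieces}), we use
$a(\epsilon|x|/2)\le a(\delta|x-\xi|)\,a(\epsilon|\xi|)$. In the second, we use
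$b(\epsilon|p|/2)\le e^{\delta|q-p|}\,b(\epsilon|q|)$ and
$|e^{-iqz}|\le e^{|p||y|+\delta|q-p|}$. Together with (\ref{window}), this
gives the two bounds
\begin{equation}
|f_p(x+iy)|\le\frac{C\|f\|_\epsilon\,e^{|p||y|}}{a(\epsilon|x|/2)},\qquad
|f_p(x+iy)|\le\frac{C\|f\|_\epsilon\,e^{|p||y|}}{b(\epsilon|p|/2)}.
\label{two}
\end{equation}
In particular, $f_p$ decreases faster than any power of $|x|$, uniformly for
$|y|\le\delta$. For $0<t\le t_0=\min\{1,\delta/|\eta|\}$, we can thus shift the
plane of integration by $it\eta$ in
$\int{\bf v}(x+i\tau\eta)f_p(x)\,\di x$ and then let $\tau\downarrow0$. The
result is
$$
v(f_p)=\int{\bf v}(x+it\eta)\,f_p(x+it\eta)\,\di x.
$$
We estimate ${\bf v}$ by (\ref{square}) and $f_p$ by the geometric mean of the
bounds (\ref{two}):
\begin{equation}
|v(f_p)|\le C\|f\|_\epsilon
\left(\frac{e^{2|\eta||p|t}\,U(t)}{b(\epsilon|p|/2)}\right)^{1/2}
\int\left(\frac{R(|x|)}{a(\epsilon|x|/2)}\right)^{1/2}\di x.
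\label{final}
\end{equation}
Since $U\ge1$, the case $t=t_0$ implies (\ref{final}) for all $t>t_0$ once $C$
is multiplied by $U(t_0)^{1/2}$. We may therefore take the infimum over all
$t>0$. By (\ref{RU}) and (\ref{poly}), the infimum of the first fraction
decreases faster than any power of $|p|$, and the second fraction decreases
faster than any power of $|x|$. Hence
$|v(f_p)|\le C\|f\|_\epsilon(1+|p|)^{-\nu-1}$, and (\ref{decomp}) proves
Lemma~2.

\section{Convergence criterion for Wick series}

The hypotheses are those of \cite{SS}. Let $\wir$ be a nonnegative
nondecreasing function and $\wuv$ a nonnegative nonincreasing function such
that
\begin{equation}
|\mjz(z,z')|\le C_0+C_1\,\wir(|z|+|z'|)+C_2\,\wuv(|y|+|y'|)
\label{majorant}
\end{equation}
whenever $-y$ and $y'$ are positive multiples of $e_0=(1,{\bf 0})$. The
coefficients are required to satisfy
\begin{equation}
d_k\ge0,\qquad d_0=1,\qquad\lim_{k\to\infty}(k!\,d_{2k})^{1/k}=0,\qquad
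d_kd_l\le H\,h^{k+l}d_{k+l},
\label{coeff}
\end{equation}
where we may take $H,h\ge1$. For each $L>0$, the function
$$
F_L(u)=\sum_{k=0}^\infty L^kk!\,d_{2k}\,u^k
$$
is then entire, and for $u\ge0$ it is nondecreasing and at least $1$.

\medskip
{\bf Theorem.} {\it Assume $(\ref{majorant})$ and $(\ref{coeff})$. Let $S^b_a$
contain $S^1_a\ne\{0\}$, and suppose that for all $L>0$ and $\epsilon>0$,
\begin{equation}
F_L(\wir(r))\le C_{L,\epsilon}\,a(\epsilon r),\qquad
\inf_{t>0}e^{st}F_L(\wuv(t))\le C_{L,\epsilon}\,b(\epsilon s).
\label{criterion}
\end{equation}
Then the series $(\ref{series})$ and all series subordinate to it converge, as
strong graph limits, to operator-valued generalized functions on $S^b_a$ with a
common dense invariant domain $D$. For each such limit $\varphi$ and each
$\Psi\in D$, the map $f\mapsto\varphi(f)\Psi$ is continuous from $S^b_a$ to
${\cal H}$. Moreover,
\begin{equation}
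d_{l_1}\ldots d_{l_n}\,\|\Psi_K(f_1,\ldots,f_n)\|\le
C_{n,\epsilon}\,2^{-(l_1+\ldots+l_n)}\,\|f_1\|_\epsilon\ldots\|f_n\|_\epsilon
\label{main}
\end{equation}
for all $\epsilon>0$, all $K$, and all $l_j\ge k_j$.}

\medskip
{\bf Proof.} We first derive (\ref{main}). Fix $n$, put
$\eta=(e_0,2e_0,\ldots,ne_0)\in V_n$, and let $z=x+it\eta$ with $0<t\le1$.
Write
$$
c=1+C_0+C_1+C_2,\qquad\mu=\max\{1,\ \wir(2|x|+2n),\ \wuv(t)\}.
$$
By (\ref{laplace}) and (\ref{majorant}), we have
$\|\phi(g_\zeta)\Psi_0\|^2\le c\mu$ for every point $\zeta=x_j+i\tau e_0$ with
$t/2\le\tau\le n$. Each $z_j$ is such a point. For $j<m$, the difference
$z_j-z_m$ equals $\bar\zeta-\zeta'$ for two such points, both with
$\tau=(m-j)t/2$. The Cauchy--Schwarz inequality in (\ref{laplace}) therefore
gives
$$
|\mjz(\bar z_j,z_m)|\le c\mu\quad\mbox{for all }j,m,\qquad
|{\bf w}(z_j-z_m)|\le c\mu\quad\mbox{for }j<m.
$$

Expand $\|\bPsi_K(z)\|^2$ by (\ref{wick}) and (\ref{fock}). A term is specified
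by two partial pairings and a bijection between their unpaired points, that is,
by a complete pairing of $2|K|$ points. So there are at most
$(2|K|-1)!!\le2^{|K|}|K|!$ terms, and each is a product of $|K|$ factors of
modulus at most $c\mu$. With $l=l_1+\ldots+l_n\ge|K|$, we obtain
$$
\|\bPsi_K(z)\|^2\le l!\,(2c\mu)^l,\qquad
(d_{l_1}\ldots d_{l_n})^2\le(Hh^{2l})^{2n}\,d_{2l},
$$
where the second inequality comes from $2n-1$ applications of the last
condition in (\ref{coeff}). Setting $L=8ch^{4n}$ and multiplying, we get
\begin{equation}
\bigl\|2^l\,d_{l_1}\ldots d_{l_n}\bPsi_K(z)\bigr\|^2\le H^{2n}F_L(\mu)
\le H^{2n}F_L(1)\,R(|x|)\,U(t),
\label{pointwise}
\end{equation}
where $R(r)=F_L(\wir(2r+2n))$ and $U(t)=F_L(\wuv(t))$.

The functions $R$ and $U$ do not depend on $K$ or $l_j$. They satisfy
(\ref{RU}) by (\ref{criterion}), since (\ref{sub}) gives
$R(r)\le C_{L,\epsilon/4}\,a(\epsilon n)\,a(\epsilon r)$. For $\Omega\in D_0$
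with $\|\Omega\|\le1$, Lemma~2 thus applies to
$$
{\bf v}(z)=\bigl(H^{2n}F_L(1)\bigr)^{-1/2}\,2^l\,d_{l_1}\ldots d_{l_n}\,
\langle\Omega,\bPsi_K(z)\rangle.
$$
In view of (\ref{bv}) and (\ref{tensor}), it yields (\ref{main}) with
$|\langle\Omega,\Psi_K(f_1,\ldots,f_n)\rangle|$ in place of the norm and with a
constant independent of $\Omega$. Because $D_0$ is dense and $\theta$ is
unitary, taking the supremum over $\Omega$ gives (\ref{main}).

It remains to apply Lemma~1 with $E=S^b_a$, which is dense in $S$ because it
contains $S^1_a$. If $d_k=0$ for all $k\ge1$, then the subordinate series are
constants and there is nothing to prove. Otherwise, $d_k>0$ for arbitrarily
large $k$, since $d_k>0$ implies $d_{2k}>0$. Given a series (\ref{sums}), take
$\epsilon$ so small that all $\|f_j\|_\epsilon$ are finite. If the $j$th factor
is a subordinate series, put $l_j=k_j$. If it is a monomial of degree $k_j$,
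fix any $l_j\ge k_j$ with $d_{l_j}>0$. By (\ref{main}), the norm of the $K$th
term of (\ref{sums}) is at most $C\,2^{-|K|}\prod_j\|f_j\|_\epsilon$. Hence
(\ref{sums}) converges absolutely, and Lemma~1 provides the graph limits and
the domain $D$.

For $\Psi\in D$, the vector $\varphi(f)\Psi$ is linear in $f$. The same bound
with one more factor shows that
$\|\varphi(f)\Psi\|\le C_{\Psi,\epsilon}\|f\|_\epsilon$ for all sufficiently
small $\epsilon$. The map $f\mapsto\varphi(f)\Psi$ is therefore continuous on
each Banach space (\ref{space}) and hence on $S^b_a$. This completes the proof
of the theorem.

\section{Conclusion}

We have obtained Theorem~3 of \cite{SS} with no additional hypothesis. If
$d_1\ne0$, as is assumed in the graph limit lemma of \cite{SS}, then
(\ref{coeff}) makes all $d_k$ positive. Every monomial is then subordinate to
(\ref{series}), and $D$ is exactly the domain constructed there. Our argument
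also covers the case $d_1=0$. The extension lemma and the general summability
theorems of \cite{SS} are bypassed, and we have not discussed the nonlocal
series that are treated there separately.

The proof gives somewhat more than the original statement. By (\ref{main}),
the series (\ref{sums}) converges absolutely, and its terms with $|K|=k$ are
$O(2^{-k})$. Moreover, the derivative bounds (\ref{space}) served only to show
that one of the norms (\ref{norm}) is finite. The fields are therefore defined,
by the same proof, on the space of all $f\in S$ for which $a(\epsilon|x|)f(x)$
and $b(\epsilon|p|)\hat f(p)$ are bounded for some $\epsilon>0$.

\begin{thebibliography}{99}

\bibitem{Jaffe} A.~M.~Jaffe, ``Entire functions of the free field,''
{\it Ann. Phys.} {\bf 32} (1965), 127.

\bibitem{Rieckers} A.~Rieckers, {\it Int. J. Theor. Phys.} {\bf 4} (1971), 55.

\bibitem{Pierotti} D.~Pierotti, {\it Lett. Math. Phys.} {\bf 15} (1988), 219.

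\bibitem{MS} U.~Moschella and F.~Strocchi, {\it Lett. Math. Phys.} {\bf 24}
(1992), 103.

\bibitem{SS} A.~G.~Smirnov and M.~A.~Soloviev, ``Test function space for Wick
power series,'' {\it Theor. Math. Phys.} {\bf 123} (2000), 709--725;
arXiv:math-ph/0010001.

\bibitem{SSreview} A.~G.~Smirnov and M.~A.~Soloviev, ``Wick power series in
indefinite metric field theories,'' arXiv:math-ph/0101004.

\bibitem{SSnonlocal} A.~G.~Smirnov and M.~A.~Soloviev, ``Wick power series
converging to nonlocal fields,'' {\it Theor. Math. Phys.} {\bf 127} (2001),
632--645; arXiv:math-ph/0104007.

\bibitem{Jost} R.~Jost, {\it The General Theory of Quantized Fields}, Amer.
Math. Soc., Providence, 1965.

\bibitem{CCK} J.~Chung, S.-Y.~Chung, and D.~Kim, ``Characterizations of the
Gelfand--Shilov spaces via Fourier transforms,'' {\it Proc. Amer. Math. Soc.}
{\bf 124} (1996), 2101--2108.

\bibitem{GZ} K.~Gr\"ochenig and G.~Zimmermann, ``Spaces of test functions via
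the STFT,'' {\it J. Funct. Spaces Appl.} {\bf 2} (2004), 25--53.

\bibitem{MorchioStrocchi} G.~Morchio and F.~Strocchi, {\it Ann. Inst.
H.~Poincar\'e A} {\bf 33} (1980), 251.

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical
Physics}, Vol.~1, Academic Press, New York, 1972, Sec.~VIII.7.

\bibitem{GS} I.~M.~Gelfand and G.~E.~Shilov, {\it Generalized Functions},
Vol.~2, Academic Press, New York, 1968.

\end{thebibliography}

\end{document}
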